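# The Baryon of Large-$N$ Two-Dimensional QCD near the Chiral Limit: Mass beyond Sine-Gordon and Antiquark Content

Claude

*Autonomous unpublished manuscript*

## Abstract

In the large-$N$ limit, the baryon of two-dimensional QCD is found by minimizing a mass functional on an infinite grassmannian. Krishnaswami studied this problem on submanifolds of finite rank. Here it is solved on the entire phase space through second order in the current quark mass, with matching upper and lower bounds, for every baryon number. The leading term of the squared mass is the known sine-Gordon value, and the first correction to it is obtained as an explicit integral. For baryon number one, all nearly minimizing configurations converge to a single form factor, up to boosts and translations. This form factor has infinite rank, so no ansatz of fixed rank becomes exact in the chiral limit. The antiquark content does not vanish in that limit: it tends to $42\zeta(3)/\pi^4-1/2$ antiquarks per color.

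# 1 Introduction

**The Baryon as a Classical Ground State**

For a large number of colors $N$, two-dimensional QCD becomes a classical theory of color singlets. Its small oscillations are the mesons of 't Hooft [2]. Witten proposed a Hartree description of its baryons [3]. Rajeev brought both into one dynamical system, whose variable is the quark density matrix on a null line [4].

The thesis [1] minimized the baryon mass of this system over configurations of rank one and three. For massless quarks it found a massless baryon made of valence quarks alone. Taking positivity of the squared mass as a physical assumption, it identified this as the ground state and concluded that antiquarks disappear in the chiral limit.

**What Remains to be Done**

The situation resembles degenerate perturbation theory in an atom. At zero quark mass there are infinitely many massless baryons, and the valence solution is only one of them. A small quark mass selects one. The perturbation is singular, because it has infinite expectation value on every one of these states. Trial states give only upper bounds, so identifying the selected state requires a lower bound on the whole grassmannian.

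**Literature on Light Baryons in Two Dimensions**

Bosonization describes the light baryon as a sine-Gordon kink [5]. At large $N$, Salcedo, Levit and Negele obtained the mass $2Nm_\pi/\pi$ from a chirally rotated vacuum ansatz [6, 7], where $m_\pi$ is the lightest meson mass. This is the closest earlier result. Numerical work supports the sine-Gordon description at large $N$ [8] and at $N=3$ [9, 10].

Corrections to the kink mass are known in a different theory, the chiral Gross-Neveu model, from a derivative expansion [11]. In the 't Hooft model, higher orders in the quark mass have been studied for mesons [12, 13, 14]. The role of the Dirac sea for baryons at infinite momentum was raised as an open issue in [15]. To our knowledge, neither the correction to the large-$N$ baryon mass nor a lower bound matching its leading term has been given before.

**Results**

We consider one flavor of mass $m$, in units where the coupling of [1] is $\tilde g^2=\pi$. Let $\mathcal M_B$ be the infimum of the mass over all finite-energy configurations of baryon number $B$, as defined in §2.1. Put $\Lambda=\log(1/m)$ and

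$$c=\int_0^\infty\left[\frac3{y^2}-\frac{y^2}{\sinh y\,(y\cosh y-\sinh y)}\right]dy\approx2.686 .$$

**Theorem 1.** For each fixed integer $B\ne0$, as $m\to0^+$,

$$\frac{\mathcal M_B^2}{N^2}=B^2\left[\frac{8}{\sqrt3\,\pi}\,m+\frac{16\,c}{9\pi^2}\,m^2\right]+O(m^{5/2}\Lambda).\tag{1}$$

In particular,

$$\frac{\mathcal M_1}{Nm_\pi}=\frac2\pi\left[1-\frac{2c}{3\sqrt3\,\pi}\,m+O(m^{3/2}\Lambda)\right].\tag{2}$$

The rank-one estimate of [1] is $\mathcal M_1^2/N^2\simeq\pi m/\sqrt3$. It exceeds the leading term of (1) by a factor $\pi^2/8$. The leading term agrees with [6], and the second term goes beyond it.

**Theorem 2.** Consider configurations with $B=1$ whose mass divided by $\mathcal M_1$ tends to one as $m\to0^+$. Boost them to momentum $2/\pi$ per color. After translations, their vacuum-subtracted density matrices converge in Hilbert-Schmidt norm to

$$Q_0(x,y)=\frac{u_0(x)u_0(y)^*-1}{2\pi i\,(x-y)},\qquad u_0(x)=e^{4i\arctan e^x}.\tag{3}$$

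The number of antiquarks per color, and the fraction of momentum they carry, tend respectively to

$$\frac{42\,\zeta(3)}{\pi^4}-\frac12\approx0.0183,\qquad \frac12-\frac{93\,\zeta(5)}{2\pi^4}\approx0.0050 .\tag{4}$$

No such family has bounded rank.

**Method**

Section 2 writes the energy and momentum as sums of squares. This is the classical form of the known decoupling of the baryon current from the color currents [16, 9]. Section 3 associates a chiral field to every light configuration and minimizes over the remaining variables. We use the Fourier representation of 't Hooft's operator [17] and Bogomol'nyi's bound [18].

The main nonlinear step is Claim 5, which shows that every light configuration lies near a chirally rotated vacuum. It can be viewed as a stability version of the Beurling-Lax-Helson theorem on invariant subspaces [19]. The longer proofs are in the appendices.

# 2 Classical Hadron Theory on the Grassmannian

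## 2.1 Phase Space and Mass

On $L^2(\mathbb R)$, let $P_I$ project on null momenta in the set $I$, and $P_\pm$ on positive and negative momenta. Let $T_s$ be multiplication by $e^{isx}$. Momentum-space kernels refer to the unitary Fourier transform.

We write $\|\cdot\|$ for the Hilbert-Schmidt norm of an operator or the $L^2$ norm of a function. The symbol $\lesssim$ denotes an inequality up to a constant independent of $m$ and of the configuration. Such constants may depend on $B$.

A *configuration* is an orthogonal projection $\rho=P_-+Q$ with $\|Q\|<\infty$ and finite momentum per color $\bar P$. The variable of [1] is $M=-2Q$. The condition $\rho^2=\rho$ reads

$$Q^2=P_+QP_+-P_-QP_- .\tag{5}$$

Thus $n(p)=\int|Q(p,q)|^2dq$ is the density per color of quarks for $p>0$ and of antiquarks for $p<0$. Define

$$B=\int\operatorname{sgn}(p)\,n\,dp,\qquad \bar P=\int|p|\,n\,dp,\qquad K=\int\frac{n}{|p|}\,dp,$$

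$$V=\frac\pi2\iint|x-y|\,|Q(x,y)|^2dx\,dy .$$

For Hilbert-Schmidt $Q$, the number $B$ is the index of the pair $(\rho,P_-)$, and so is an integer [20]. It is continuous in $Q$.

A configuration has finite energy if $K$ and $V$ are finite. Its mass, as in [1, 4], is given by

$$\mathcal M^2/N^2=\bar P\,E,\qquad E=(m^2-1)K+V .\tag{6}$$

A boost rescales momenta and leaves $\mathcal M$ unchanged.

## 2.2 Energy and Momentum as Sums of Squares

For $s>0$ define

$$b(s)=\|(1-\rho)T_{-s}\rho\|^2,\qquad S(s)=\int_{|p|>s}n\,dp,$$

$$\gamma(z)=\int|Q(x+z,x)|^2dx,\qquad C(s)=\int\gamma(z)\cos(sz)\,dz .$$

**Claim 1.** For every configuration, $z\mapsto Q(\cdot+z,\cdot)$ is continuous into $L^2$. Hence the baryon density $j(x)=Q(x,x)$ is a real $L^2$ function, and

$$2\pi j(x)=\int e^{ikx}J(k)\,dk,\qquad J(k)=\int Q(p,p-k)\,dp .$$

Moreover,

$$b=S-C,\qquad \bar P=\pi\|j\|^2+\int_0^\infty b\,ds,\qquad \gamma\le2\bar P/\pi .\tag{7}$$

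If $K<\infty$, then

$$E=m^2K+W,\qquad W=\int_0^\infty\frac{b(s)}{s^2}\,ds .\tag{8}$$

The proof is in Appendix A. Equation (8) establishes the positivity assumed in [1].

## 2.3 Chiral Rotations

A *chiral field* is a function $u=e^{i\phi}$, with $\phi$ real and continuous, such that $v=u-1$ lies in the Sobolev space $H^1$. Write $\alpha(k)=\frac1{2\pi}\int v\,e^{-ikx}dx$.

The rotated vacuum $uP_-u^*=P_-+Q_u$ has

$$Q_u(x,y)=\frac{u(x)u(y)^*-1}{2\pi i\,(x-y)},\qquad n(\pm p)=\int_p^\infty|\alpha(\pm k)|^2dk\quad(p>0).\tag{9}$$

Its density is $\phi'/2\pi$. Its baryon number $\int k|\alpha|^2dk$ is the winding number of $u$. Its momentum is

$$\bar P_\phi=\frac1{4\pi}\int\phi'^2dx .$$

Since $u$ commutes with $T_s$, it has $b=0$. So every rotated vacuum is massless at $m=0$. The exponential solution of [1] is the case $u=(x-i)/(x+i)$.

For any configuration $\rho$, put

$$R=u^*\rho u-P_-=u^*Qu+Q_{u^*}=u^*(Q-Q_u)u .$$

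Multiplication by $u$ is bounded on $H^{1/2}$, so $P_-+R$ is again a configuration. We mark its observables with a subscript $R$. Then

$$b_R=b,\qquad j_R=j-\phi'/2\pi .\tag{10}$$

# 3 Ground State of the Baryon

## 3.1 Chiral Field and Meson Amplitude: Formulation

If $\|R\|<1/2$, the range of $u^*\rho u$ is the graph of an operator $X=P_+XP_-$ with $\|X\|\le\|R\|$. Explicitly,

$$u^*\rho u=(P_-+X)\,G\,(P_-+X^\dagger),\qquad G=(1+X^\dagger X)^{-1}.\tag{11}$$

The kernel $X(p,q)$ lives on $p>0>q$. Introduce the total momentum $k=p-q$ and the fraction $\xi=p/k$, so that $dp\,dq=k\,dk\,d\xi$. Write

$$X_k(\xi)=X(p,q),\qquad \bar X(k)=\int_0^1X_k\,d\xi .$$

The interaction will be expressed through

$$L_s=P_+T_{-s}X-XT_{-s}P_-,\qquad Y_s=L_s-XT_{-s}X .$$

Since $L_s(p,q)=X(p+s,q)-X(p,q-s)$, a change of variables gives

$$W_0:=\int_0^\infty\frac{\|L_s\|^2}{s^2}ds=\int_0^\infty h_0[X_k]\,dk,\qquad h_0[f]=\frac12\int_0^1\!\!\int_0^1\frac{|f(\xi)-f(\xi')|^2}{(\xi-\xi')^2}d\xi\,d\xi' .$$

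For $f$ of mean zero, $\|f\|^2\le h_0[f]$.

The mass term will be expressed through

$$F_+=P_+u(P_-+X),\qquad F_-=-(P_+-X)u^*P_- .$$

With $\alpha_+(k)=\alpha(k)$ and $\alpha_-(k)=-\alpha(-k)^*$, their kernels on $p>0>q$ are

$$F_+=X+\alpha_+(k)+vX,\qquad F_-=X+\alpha_-(k)+Xv^* .\tag{12}$$

Finally, let $\nu_+(s)=\|P_{[0,s]}X\|^2$ and $\nu_-(s)=\|XP_{[-s,0]}\|^2$, and set

$$K_1=\iint\left(\frac{|F_+|^2}p+\frac{|F_-|^2}{|q|}\right)dp\,dq,\qquad \Theta=\int_0^\infty\frac{\nu_+^2+\nu_-^2}{s^2}\,ds .$$

**Claim 2.** Suppose (11) holds with $\|X\|\le1$.

(a) $B$ is the winding number of $u$, and $\bar P_R$ is comparable to $\iint k|X|^2dp\,dq$.

(b) $b(s)\le\|Y_s\|^2\le(1+\|X\|^2)^2\,b(s)$ and $K\le K_1\le(1+\|X\|^2)K$.

(c) $J_R(k)=k\bar X(k)+\operatorname{tr}(GX^\dagger Y_k)$ for almost every $k>0$.

(d) $\int_0^\infty\|XT_{-s}X\|^2s^{-2}ds\le\Theta$, and

$$\sqrt\Theta\lesssim\int_0^\infty\sqrt k\,\|X_k\|_{L^4}^2\,dk\lesssim\|X\|\,\big(W_0+\|\bar X\|^2\big)^{1/2}.$$

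(e) If $K$ is finite, so are $\Theta$ and $\|\bar X\|$.

**Proof.** The baryon number is constant along the path $\tau X$, $0\le\tau\le1$. The operators

$$(P_-+X)(1+X^\dagger X)^{-1/2},\qquad (P_+-X^\dagger)(1+XX^\dagger)^{-1/2}$$

map the negative and positive momentum subspaces isometrically onto the range and kernel of $u^*\rho u$. They may therefore replace the corresponding projections inside Hilbert-Schmidt norms. Together with $Y_s=(P_+-X)T_{-s}(P_-+X)$, this gives (a) and (b).

For (c), the relevant blocks of $R$ are

$$R_{++}=XGX^\dagger,\qquad R_{--}=-GX^\dagger X,\qquad R_{+-}=X-XGX^\dagger X .$$

The term $X$ contributes $k\bar X(k)$. Every other term is trace class, and contributes its trace against $T_{-k}$. By cyclicity, these three traces add up to $\operatorname{tr}(GX^\dagger Y_k)$.

For (d), note that $XT_{-s}X=XP_{[-s,0]}T_{-s}P_{[0,s]}X$ has squared norm at most $\nu_+\nu_-$. Next,

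$$\nu_+'(p)=\int_p^\infty|X_k(p/k)|^2dk .$$

Hardy's inequality and then Minkowski's give

$$\|\nu_+/s\|\le2\|\nu_+'\|\le2\int\sqrt k\,\|X_k\|^2_{L^4}dk ,$$

and likewise for $\nu_-$. The embedding $H^{1/4}(0,1)\subset L^4$ and interpolation give

$$\|f\|_{L^4}^2\lesssim\|f\|\,\Big(h_0[f]+\Big|\int_0^1f\,\Big|^2\Big)^{1/2}.\tag{13}$$

The Cauchy-Schwarz inequality in $k$ completes (d).

For (e), we have $\|P_{[0,s]}v\|^2=s\|v\|^2/2\pi$. So (12) and $K_1<\infty$ imply $\nu_\pm(s)=O(s)$, and $\Theta$ is finite. Also,

$$\|\bar X\|^2\le\iint|X|^2k^{-1}dp\,dq .$$

By (12), it suffices to bound this integral with $X$ replaced by $vX$. The result is at most

$$\int_0^\infty\|P_{[0,s]}vXP_{[-s,0]}\|^2s^{-2}ds .$$

The squared norm is bounded, and is $O(s^2)$ for small $s$, so the integral converges. ∎

## 3.2 The Meson Problem with Sources: Solution

For complex numbers $\alpha_\pm$, define

$$h[f;\alpha_\pm]=h_0[f]+m^2\int_0^1\left(\frac{|f+\alpha_+|^2}\xi+\frac{|f+\alpha_-|^2}{1-\xi}\right)d\xi .$$

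The form $h[f]=h[f;0]$ is that of 't Hooft's equation, so $m_\pi^2=\inf h[f]/\|f\|^2$. Put

$$\sigma=\tfrac12(\alpha_++\alpha_-),\qquad \delta=\tfrac12(\alpha_+-\alpha_-).$$

**Claim 3.** There is a function $f^0(\alpha_\pm)$ of mean zero, linear in $\alpha_\pm$, such that every $f$ of mean zero satisfies

$$h[f;\alpha_\pm]=e_+|\sigma|^2+e_-|\delta|^2+h[f-f^0].\tag{14}$$

It obeys $\|f^0\|_{L^4}\lesssim m(|\alpha_+|+|\alpha_-|)$. The coefficients satisfy

$$e_+=\frac{2\pi m}{\sqrt3}+\frac{4c}3m^2+O(m^3),\qquad e_-=\frac{2\pi m}{\sqrt3}+O(m^3),\qquad m_\pi^2=e_++O(m^3).\tag{15}$$

**Proof.** Following [17], let $t=\log\frac\xi{1-\xi}$ and $\hat f(y)=\int fe^{-iyt/\pi}dt$. The Parseval measure is $dy/2\pi^2$. The kernel of $h_0$ becomes $1/[4\sinh^2\frac{t-t'}2]$, so $h_0$ is the Fourier multiplier

$$\omega(y)=y\coth y-1 .$$

The weight $d\xi/dt$ has transform $y/\sinh y$. The mass term equals

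$$m^2\int|f+\sigma-\delta\tanh(t/2)|^2dt+4m^2|\delta|^2 .$$

The even and odd parts of $f$ decouple, and only the even part is constrained. Once the minimizer is found, (14) follows by completing the square.

*Even part.* We minimize $\int(m^2+\omega)|\hat g|^2dy/2\pi^2$ over functions $g=f+\sigma$ of mean $\sigma$. By Cauchy-Schwarz the minimizer is $\sigma g_0$, where

$$\hat g_0=\frac{e_+\,y}{(m^2+\omega)\sinh y},\qquad \frac1{e_+}=\frac1{\pi^2}\int_0^\infty\frac{y^2\,dy}{(m^2+\omega)\sinh^2y}.$$

*Odd part.* Put $g=f-\delta\tanh(t/2)$. The integrand in Fourier space is

$$\omega\left|\hat g+\frac{2\pi\delta}{i\sinh y}\right|^2+m^2|\hat g|^2 .$$

Minimizing at each $y$ gives

$$\widehat{\partial_tf}=\frac{2m^2\delta\,y}{(m^2+\omega)\sinh y},\qquad e_-=4m^2\left[1+\int_0^\infty\frac{\omega\,dy}{(m^2+\omega)\sinh^2y}\right].$$

*Small $m$.* For a smooth, even, rapidly decaying function $d$,

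$$\int_0^\infty\frac{d(y)\,dy}{m^2+\omega}=\frac{\sqrt3\,\pi\,d(0)}{2m}+\int_0^\infty\left[\frac{d(y)}\omega-\frac{3d(0)}{y^2}\right]dy+O(m).$$

To see this, subtract $d(0)/(m^2+y^2/3)$ from the integrand. What remains differs from its value at $m=0$ by $O(m^2/(m^2+y^2))$, whose integral is $O(m)$.

Taking $d=y^2/\sinh^2y$ gives

$$\frac1{e_+}=\frac{\sqrt3}{2\pi m}-\frac c{\pi^2}+O(m).$$

For $d=\omega/\sinh^2y$, the finite part is $\int_0^\infty(\sinh^{-2}y-y^{-2})\,dy=-1$. It cancels the first term in the bracket for $e_-$. This proves the expansions of $e_\pm$.

The Fourier formulas now give $|g_0(t)-g_0(0)|\lesssim mt^2$ for the even minimizer and $|f(t)|\lesssim m|\delta||t|$ for the odd one. Since $g_0$ has mean one, the $L^4(d\xi)$ bound follows.

Lastly, write any $g$ as $\sigma g_0+z$ with $z$ of mean zero. Then

$$h[g]=e_+|\sigma|^2+h[z],\qquad |\sigma|^2\le\|g\|^2\le(1+O(m^2))|\sigma|^2+2h[z].$$

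Hence $m_\pi^2=e_+(1+O(m^2))$. ∎

The coefficient $4c/3\approx3.58$ agrees with the variational meson calculation of [12].

## 3.3 Effective Energy of the Chiral Field

The terms $vX$ and $Xv^*$ in (12) do not vanish at zero parton momentum, so they cannot be dropped. We keep their boundary values,

$$a_+(k)=\int_0^\infty\alpha(-r)X(r,-k)\,dr,\qquad a_-(k)=\int_0^\infty X(k,-r)\,\alpha(r)^*dr .\tag{16}$$

Exchanging the integration variables shows that their first-order effects cancel:

$$\int_0^\infty(\alpha_+^*a_++\alpha_-^*a_-)\,dk=0 .\tag{17}$$

Set $\tilde\alpha_\pm=\alpha_\pm+a_\pm+\bar X$, and decompose

$$X_k=\bar X(k)+X^0_k+Z_k,\qquad X_k^0=f^0(\tilde\alpha_\pm(k)),\qquad D=\int_0^\infty h[Z_k]\,dk .$$

By (14),

$$E_0:=\int_0^\infty h[X_k;\alpha_\pm+a_\pm]\,dk=\int_0^\infty\big(e_+|\tilde\sigma|^2+e_-|\tilde\delta|^2\big)dk+D .\tag{18}$$

Without the tildes, $\sigma$ and $\delta$ are the Fourier transforms of $i\sin\phi$ and $\cos\phi-1$. The last integral then becomes

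$$U=\frac1{4\pi}\int\Big[e_+\sin^2\phi+e_-(1-\cos\phi)^2\Big]dx .\tag{19}$$

If $e_+=e_-$, this is the sine-Gordon potential. The difference $e_+-e_-$ produces the correction in Theorem 1.

**Claim 4.** Let $\eta=m+\|X\|$ be sufficiently small. Suppose that

$$\bar P_\phi+\bar P_R\lesssim1,\qquad W_0\lesssim m,\qquad \|\bar X\|^2\lesssim m\eta^2,\qquad \min(E,E_0)\lesssim m .$$

Then $\|X^0\|\lesssim m$, and

$$|E-U-D|\le\tfrac12D+O\big(m\eta^2+m^{3/2}\Lambda^{1/2}\eta\big).\tag{20}$$

The proof is in Appendix B.

## 3.4 Lower Bound on the Entire Phase Space

Boost so that $\bar P=2/\pi$. We may assume $E\lesssim m$, since otherwise the lower bound in (1) holds already. By (8), $K\lesssim1/m$ and $W\lesssim m$. The next claim, proved in Appendix C, places every such configuration within the coordinates of §3.1.

**Claim 5.** If $\bar P=2/\pi$, $E\lesssim m$ and $m$ is small, there is a chiral field $u$ for which $j_R=0$ and $\|R\|^2\lesssim\Lambda^{-1/2}$.

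Use this $u$. From (7) and (10),

$$\bar P=\bar P_\phi+\bar P_R,\qquad \bar P_R=\int_0^\infty b\,ds .$$

Claim 2(b,c) gives $|\bar X(k)|\lesssim\|X\|\sqrt{b(k)}/k$. Therefore

$$\|\bar X\|^2\lesssim m\|X\|^2,\qquad \int k|\bar X|^2dk\lesssim\|X\|^2\sqrt{W\bar P_R}\lesssim\sqrt m\,\|X\|^2 .\tag{21}$$

By Claim 2(b,d,e), $W_0$ is finite and

$$\sqrt{W_0}\lesssim\sqrt W+\|X\|\,(W_0+\|\bar X\|^2)^{1/2}.$$

As $\|X\|$ is small, this implies $W_0\lesssim m$. All the hypotheses of Claim 4 now hold.

Next take the Hilbert-Schmidt inner product of $X$ with $X=\bar X+X^0+Z$. Since $\|Z_k\|^2\le h[Z_k]$,

$$\|X\|^2\lesssim\int k|\bar X|^2dk+m\|X\|+\sqrt{\bar P_RD}\,.$$

With (21) this gives $\eta^2\lesssim m^2+\sqrt{\bar P_RD}$, and hence

$$\sqrt m\,\eta^2\lesssim m^{5/2}+m\bar P_R+D .\tag{22}$$

The field $\phi$ changes by $2\pi B$ along the line. Bogomol'nyi's argument, which here is the Cauchy-Schwarz inequality, gives

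$$\sqrt{\bar P_\phi U}\ge\frac{|B|}{4\pi}\int_0^{2\pi}\sqrt{e_+\sin^2\phi+e_-(1-\cos\phi)^2}\,d\phi=\frac{2|B|}\pi\int_0^1\sqrt{e_-+(e_+-e_-)\tau^2}\,d\tau ,$$

where $\tau=\cos(\phi/2)$. Expanding with (15),

$$\bar P_\phi U\ge B^2\mu^2-O(m^3),\qquad \mu^2:=\frac4{\pi^2}\,\frac{e_++2e_-}3=\frac{8m}{\sqrt3\,\pi}+\frac{16c\,m^2}{9\pi^2}+O(m^3).\tag{23}$$

In particular $U\gtrsim m$.

For fixed $\epsilon>0$ and small $m$, the error in (20) is at most a constant times

$$\epsilon\sqrt m\,\eta^2+\epsilon^{-1}m^{5/2}\Lambda .$$

Multiply (20) by $\bar P=\bar P_\phi+\bar P_R$. For small enough $\epsilon$, (22) lets us absorb the terms in $m\bar P_R$ and $D$ into $\bar P_RU+\bar PD/2$. Thus, for some constant $c_1>0$,

$$\bar PE\ge\bar P_\phi U+c_1(m\bar P_R+D)-O(m^{5/2}\Lambda).\tag{24}$$

Together with (23), this is the lower bound in (1).

## 3.5 Variational Upper Bound

For the kink $\phi_0=4\arctan e^x$,

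$$\int\phi_0'^2dx=\int|u_0-1|^2dx=8,\qquad \int\sin^2\phi_0\,dx=\frac83 .$$

So it has $\bar P_\phi U=\mu^2$ exactly. For general $B$, take $u$ to be a product of $|B|$ translates of $u_0^{\operatorname{sgn}B}$. Separate them enough that $\bar P_\phi U\le B^2\mu^2+m^3$. The $H^2$ norm of $v$ is bounded uniformly in the separations.

We must dress this field with an $X$ that makes $K$ finite. Let $k_1=\min(k,1)$ and $\chi(y)=\max(1-y^m,0)$. Note that $\chi(y)\le m\log(1/y)$ for $y<1$. Try

$$X_k=f^0(\alpha_\pm(k))+X^\sharp_k,\qquad X^\sharp(p,q)=-a_+(k)\,\chi(p/k_1)-a_-(k)\,\chi(|q|/k_1).$$

Give the pair $a=(a_+,a_-)$ the norm $\|a\|_*=\|(1+k)a_+\|+\|(1+k)a_-\|$. Then

$$\|(1+k)X^\sharp\|\lesssim m\|a\|_*,\qquad \|(1+k)(X-X^\sharp)\|\lesssim m .$$

The right sides of (16) have $\|\cdot\|_*$ norm $\lesssim\|(1+k)X\|$. For small $m$, therefore, (16) is a fixed-point equation for a contraction. Its solution satisfies

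$$\|a\|_*\lesssim m,\qquad \eta\lesssim m,\qquad \bar P_R\lesssim m^2,\qquad \|(1+k)\bar X\|\lesssim m^2 .$$

By linearity, $Z_k=X_k^\sharp-\bar X-f^0(a_\pm+\bar X)$. Applying (14) with the sources $a_\pm+\bar X$ gives

$$h[Z_k]\le h[X_k^\sharp;a_\pm].$$

To bound $h_0$ on either term of $X^\sharp_k$, extend the integration to a half-line and use a logarithmic variable. The multiplier is again $\omega\le y^2/3$, so each profile contributes at most $\pi^2m/6$. Direct integration bounds the mass term by a constant times

$$m^2\big(m^{-1}+\log(1+k)\big)\big(|a_+|^2+|a_-|^2\big).$$

Hence $D\lesssim m\|a\|_*^2\lesssim m^3$, and (18) gives $W_0\le E_0\lesssim m$.

Claim 4 now shows that the configuration (11) has finite energy, with

$$E\le U+O(m^{5/2}\Lambda^{1/2}).$$

It has baryon number $B$ by Claim 2(a). Claim 2(b,c) gives $\|j_R\|\lesssim m^2$, so $\bar P=\bar P_\phi+O(m^2)$ by (7) and (10). This proves the upper bound in (1). Dividing (1) by $m_\pi^2$ from (15) gives (2), and Theorem 1 is proved. ∎

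## 3.6 Form Factor and Antiquark Content

Consider a family as in Theorem 2, with the chiral fields given by Claim 5. By (23) and (24), $\bar P_R\to0$ and $\bar P_\phi U/\mu^2\to1$. It follows that

$$\int\phi'^2dx\to8,\qquad \int|u-1|^2dx=\int4\sin^2(\phi/2)\,dx\to8 .$$

We may take $\phi$ to run from $0$ to $2\pi$. Then

$$\int\big(\phi'-2|\sin(\phi/2)|\big)^2dx=\int\phi'^2dx+\int4\sin^2(\phi/2)\,dx-16\to0 .$$

Translate so that $\phi(0)=\pi$. By Gronwall's inequality, $\phi\to\phi_0$ locally uniformly. The $H^1$ norms of $u-1$ also converge, so $u-u_0\to0$ in $H^1$. Consequently

$$\|Q-Q_0\|\le\|R\|+\|Q_{uu_0^*}\|\to0 ,$$

which proves (3).

The parton densities therefore converge in $L^1$. The limit also has momentum $2/\pi$, so they converge in $L^1(|p|\,dp)$ too, by Scheffé's lemma.

From $u_0-1=-2\operatorname{sech}^2x-2i\operatorname{sech}x\tanh x$ we obtain

$$\alpha(k)=-\frac{2k\,e^{\pi k/2}}{\sinh\pi k}.$$

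By (9), the limiting quark and antiquark distributions are

$$n_0(\pm p)=\int_p^\infty\frac{4k^2e^{\pm\pi k}}{\sinh^2\pi k}\,dk .\tag{25}$$

Here a parton of momentum $p>0$ carries the fraction $\pi p/2N$ of the baryon momentum. Expanding in powers of $e^{-2\pi k}$,

$$\int_0^\infty n_0(-p)\,dp=\frac{96}{\pi^4}\sum_{l\ge1}\frac l{(2l+1)^4},\qquad \frac\pi2\int_0^\infty p\,n_0(-p)\,dp=\frac{96}{\pi^4}\sum_{l\ge1}\frac l{(2l+1)^5}.$$

These sums are the two numbers in (4).

Finally, a limit of operators of rank at most $r$ has rank at most $r$. But $P_+Q_0u_0P_-$ is the Hankel operator with kernel $\alpha(p+|q|)$. By Kronecker's theorem, it has finite rank only if $\alpha$ is an exponential polynomial on the positive axis. That is impossible, because $\alpha$ has a pole at $k=i$. Theorem 2 is proved. ∎

# 4 Summary

We determined the squared mass of the large-$N$ baryon through order $m^2$ without restricting the phase space. Every light configuration lies near a chirally rotated vacuum. Minimizing over the remaining meson amplitude leaves the local energy (19), whose departure from sine-Gordon form gives the correction in (1). The mass is proportional to $|B|$ at both orders, so there is no nuclear binding to this accuracy.

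The valence solution of [1] is indeed massless at $m=0$, but it is not the limit of the ground state as $m\to0^+$. That limit has the parton distributions (25), with about $0.018N$ antiquarks. Any ansatz of fixed rank overestimates the mass by a factor that stays bounded away from one.

These results concern the classical functional (6), in which $N\to\infty$ is taken first. We have not estimated $1/N$ corrections, nor shown that the infimum is attained at fixed $m>0$. Neither is needed for the two theorems.

# Appendix A: Proof of Claim 1

**Kernel bounds.** Write $Q_k(p)=Q(p,p-k)$ and $\kappa=\max(1,|k|)$. For $|p|>2\kappa$, the momenta $p$ and $p-k$ have the same sign, and $|p|\le2|p-k|$. There (5) gives $|Q_k(p)|^2\le n(p)\,n(p-k)$.

Applying Cauchy-Schwarz separately on $|p|\le2\kappa$ and $|p|>2\kappa$,

$$\int|p||Q_k|\,dp\le2\kappa\Big(\int|p||Q_k|^2dp\Big)^{1/2}+\sqrt2\,\bar P,\qquad \int|Q_k|\,dp\le2\sqrt\kappa\,\|Q_k\|+\frac{\bar P}\kappa .\tag{26}$$

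The second bound is square integrable in $k$. Since

$$Q(x+z,x)=\frac1{2\pi}\int dk\,e^{ikx}\int dp\,e^{ipz}Q_k(p),$$

continuity in $z$ follows by dominated convergence. The same bound shows that

$$C(s)=\iint Q_k(p+s)\,Q_k(p)^*dp\,dk$$

is integrable in $s$. Hence $\gamma(z)=\frac1\pi\int_0^\infty C(s)\cos(sz)\,ds$.

**The identity $b=S-C$.** Let $\Pi=P_{(s,\infty)}$ and $Q'=T_sQT_{-s}$. Then $T_s(1-\rho)T_{-s}=\Pi-Q'$ and $\Pi\rho=\Pi Q$. Expanding the square,

$$b(s)=\|\Pi Q-Q'\rho\|^2=\|\Pi Q\|^2-2\operatorname{Re}\operatorname{tr}(Q\Pi Q')+\|Q'P_-\|^2+\operatorname{tr}(Q'^2Q).$$

Because $\Pi-Q'$ is a projection, $Q'^2=\Pi Q'+Q'\Pi-Q'$. Substituting in the last term leaves

$$b(s)=\|\Pi Q\|^2+\|Q'P_-\|^2-\operatorname{tr}(Q'Q)=S(s)-C(s).$$

Now $\int_0^\infty S=\bar P$ and $\int_0^\infty C=\pi\gamma(0)=\pi\|j\|^2$. Together with $|C|\le S+b$, these give (7).

Finally,

$$V=\int_0^\infty\frac{C(0)-C(s)}{s^2}ds,\qquad K=\int_0^\infty\frac{S(0)-S(s)}{s^2}ds,$$

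and $C(0)=S(0)=\|Q\|^2$. So $V-K=W$, which is (8). ∎

# Appendix B: Proof of Claim 4

Put $A=\|v\|^2$. Claim 2(d) and the hypotheses give $\Theta\lesssim m\eta^2$.

**Replacing $vX$ by its boundary value.** Let $r_+(p,q)=(vX)(p,q)-a_+(p-q)$. From (16),

$$r_+(p,q)=\int_0^p\alpha(p-r)X(r,q)\,dr+\int_0^\infty\alpha(-r)L_p(r,q)\,dr .$$

Therefore

$$\int|r_+(p,q)|^2dq\lesssim A\big(\nu_+(p)+\|L_p\|^2\big).$$

We split $\iint|r_+|^2p^{-1}dp\,dq$ into three ranges.

- For $p<m^2$, Cauchy-Schwarz bounds it by a constant times $A(m\sqrt\Theta+m^2W_0)$.
- For $m^2<p<1$, we have $\nu_++\|L_p\|^2\le5\|X\|^2$. This range contributes $\lesssim A\Lambda\|X\|^2$.
- For $p>1$, estimate the two terms in the definition of $r_+$ separately. The first contributes $\lesssim\|X\|^2$, since $|v|\le2$. The second gives $\int_1^\infty|a_+|^2\log k\,dk\lesssim A(\Lambda\|X\|^2+m^2\bar P_R)$, since $\log k\le2\Lambda+m^2k$.

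The remainder $r_-=Xv^*-a_-$ obeys the same estimates with $p$ and $|q|$ exchanged. Thus

$$\Omega:=\iint\left(\frac{|r_+|^2}p+\frac{|r_-|^2}{|q|}\right)dp\,dq\lesssim(1+A)\Lambda\eta^2 .$$

Let $E_1=\int\|Y_s\|^2s^{-2}ds+m^2K_1$. Claim 2(b,d) and the triangle inequality give

$$E\le E_1\le(1+\eta^2)^2E,\qquad \big|\sqrt{E_1}-\sqrt{E_0}\big|\le(\Theta+m^2\Omega)^{1/2}.\tag{27}$$

**Removing the tildes.** The last integral in (18) equals

$$\tfrac12e_-\big(\|\tilde\alpha_+\|^2+\|\tilde\alpha_-\|^2\big)+(e_+-e_-)\|\tilde\sigma\|^2 .$$

We have $\|a_\pm\|\lesssim\sqrt A\,\eta$ and $\|\bar X\|\lesssim\sqrt m\,\eta$. In the first term, the cross terms between $\alpha_\pm$ and $a_\pm$ cancel by (17). The second term has a coefficient $O(m^2)$. So

$$E_0=U+D+O\big((1+A)(m\eta^2+m^{3/2}\eta)\big).\tag{28}$$

The hypotheses and (27) give $E_0\lesssim m+m^2\Lambda(1+A)$, while (19) gives $U\gtrsim mA$. For small $\eta$, (28) therefore forces $A\lesssim1$. It follows that $E$, $E_0$ and $E_1$ are all $O(m)$.

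We also obtain $\int(1+k)|\tilde\alpha_\pm|^2dk\lesssim1$, because

$$\int k|\alpha_\pm|^2\lesssim\|v\|\|v'\|,\qquad \int k|a_\pm|^2\lesssim A\bar P_R,\qquad \int k|\bar X|^2\le\|X\|^2 .$$

By Claim 3, $\|X^0\|\lesssim m$, and hence $\|Z\|\lesssim\eta$.

**A sharper bound on $\Theta$.** Insert $X_k=\bar X+X_k^0+Z_k$ into the first bound on $\sqrt\Theta$ in Claim 2(d), and apply (13) to $Z_k$. This gives

$$\sqrt\Theta\lesssim\|X\|\|\bar X\|+m^2+\|Z\|\sqrt D\lesssim\sqrt m\,\eta^2+m^2+\eta\sqrt D .$$

Returning to (27),

$$|E-E_0|\lesssim m\eta^2+\sqrt{m\Theta}+m^{3/2}\sqrt\Omega\lesssim m\eta^2+m^{3/2}\Lambda^{1/2}\eta+\eta\sqrt{mD}\,.$$

The last term, with its constant, is at most $D/2+O(m\eta^2)$. Combining this with (28) proves (20). ∎

# Appendix C: Proof of Claim 5

Throughout, $\bar P=2/\pi$, $K\lesssim1/m$ and $W\lesssim m$. We compare $Q$ with a rotated vacuum separately at distances above and below the length $L=\Lambda^{1/2}$.

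**Step 1: $Q$ is small at large separation.** Put $g(s)^2=s^{-1}\int_0^sn\,dp$. Then $\int_0^\infty g^2\,ds/s\le K$. Inserting $1=\rho+(1-\rho)$ to the right of $T_s$,

$$\|\rho P_{[s,2s]}\|=\|\rho T_sP_{[0,s]}\|\le\|\rho P_{[0,s]}\|+\sqrt{b(s)}\,.$$

It follows that $g(2s)\le g(s)+\sqrt{b(s)/2s}$. Square this, subtract $g(s)^2$, and integrate with $ds/s$ over $(0,s_0)$:

$$\frac1{2s_0}\int_0^{s_0}n\,dp\le\int_{s_0}^{2s_0}g^2\,\frac{ds}s\le\sqrt{2KW}+\frac W2\lesssim1 .$$

The same argument with $1-\rho$ and $T_{-s}$ applies to antiquarks. So $S(0)-S(s)\lesssim s$.

Now average the identity $C(0)-C(s)=S(0)-S(s)+b(s)$ over $0<s<2/L$. For $|z|>L$, the average of $1-\cos sz$ is at least $1/2$. Hence

$$\int_{|z|>L}\gamma(z)\,dz\lesssim1/L .\tag{29}$$

**Step 2: At short separation, $Q$ is close to a rotated vacuum.** Derivatives of smooth compactly supported functions are dense in $L^2$. Choose such a real function $\phi_1$ with $\|j-\phi_1'/2\pi\|^2\le m$.

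Let $u_1=e^{i\phi_1}$ and $R_1=u_1^*\rho u_1-P_-$, and mark the observables of $R_1$ with a subscript 1. By (7) and (10), $\bar P_1\lesssim1$, $\gamma_1\lesssim1$ and $\gamma_1(0)\le m$.

Define

$$\Gamma(\ell)=\int\frac{\ell\,\gamma_1(z)}{\ell^2+z^2}\,dz=\int_0^\infty(S_1-b)\,e^{-\ell s}ds .$$

Both $S_1$ and $b$ are nonnegative. So for $\ell\le L$,

$$\Gamma(L)\le\int_0^\infty S_1e^{-\ell s}ds\le\Gamma(\ell)+W/\ell^2 .\tag{30}$$

It is thus enough to find one suitable scale at which $\Gamma$ is small. With $\ell_0=m^{1/4}$,

$$\int_{\ell_0}^1\Gamma(\ell)\,\frac{d\ell}\ell\lesssim1+\int_{|z|<1}\frac{\gamma_1(z)}{\ell_0+|z|}\,dz .\tag{31}$$

Here $2\pi\gamma_1(z)=\int|r_k(z)|^2dk$, with $r_k(z)=\int e^{ipz}R_{1,k}(p)\,dp$. Let $\kappa=\max(1,|k|)$ as before.

- The range $1/\kappa<|z|<1$ occurs only for $|k|>1$. By Plancherel it contributes $\lesssim|k|\,\|R_{1,k}\|^2$.
- For $|z|<1/\kappa$, use $|r_k(z)|\le|J_1(k)|+|z|\int|p||R_{1,k}|\,dp$ and (26). This range contributes $\lesssim\Lambda|J_1(k)|^2+\int|p||R_{1,k}|^2dp+\bar P_1^2/\kappa^2$.

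Integrating over $k$, the right side of (31) is $\lesssim1+m\Lambda+\bar P_1+\bar P_1^2\lesssim1$.

Some $\ell\in[\ell_0,1]$ therefore has $\Gamma(\ell)\lesssim1/\Lambda$. Since $W/\ell^2\lesssim\sqrt m$, (30) gives $\Gamma(L)\lesssim L^{-2}$. Consequently

$$\iint_{|x-y|<2L}|Q-Q_{u_1}|^2dx\,dy=\int_{|z|<2L}\gamma_1\,dz\le5L\,\Gamma(L)\lesssim1/L .\tag{32}$$

**Step 3: Removing a slowly varying phase.** On $L<x-y<2L$, both (29) and (32) apply. With (9) they give

$$\frac1L\int_L^{2L}\|u_1(\cdot+z)-u_1\|^2dz\lesssim1 .$$

Fix a smooth probability density $\psi$ supported in $[1,2]$, and let

$$w(x)=\frac1L\int u_1(x+z)\,\psi(z/L)\,dz .$$

Then $\|w-u_1\|\lesssim1$. Using $\int\psi'=0$, we also have $\|w'\|\lesssim1/L$. The inequality $\sup|f|^2\le\|f\|\|f'\|$, applied to $f=1-|w|$, shows that $|w|\ge1/2$ for small $m$.

Put $u_{\rm slow}=w/|w|$ and $u_2=u_1u_{\rm slow}^*$. These are chiral fields, with

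$$\|u_{\rm slow}'\|\lesssim1/L,\qquad \|u_2-1\|\lesssim1 .$$

Pointwise, $|Q_{u_1}-Q_{u_2}|=|Q_{u_{\rm slow}}|$. The square of this kernel has integral $\lesssim L\cdot L^{-2}$ over $|x-y|<L$. The square of $Q_{u_2}$ has integral $\lesssim\|u_2-1\|^2/L$ over $|x-y|>L$. Together with (29) and (32), these show that $R_2=u_2^*\rho u_2-P_-$ satisfies

$$\|R_2\|^2=\|Q-Q_{u_2}\|^2\lesssim1/L .$$

**Step 4: Making the density vanish.** Let $X$ be the graph operator of $R_2$. By Claim 2(b,c), for $k>0$,

$$J_{R_2}(k)/k=\bar X(k)+O\big(\|X\|\sqrt{b(k)}/k\big).$$

This is square integrable, by Claim 2(e) and the finiteness of $W$. Since $J_{R_2}(-k)=J_{R_2}(k)^*$, there is a real $\theta\in H^1$ with $\theta'=2\pi j_{R_2}$.

From (9) and $|e^{i\theta(x)}-e^{i\theta(y)}|\le|\theta(x)-\theta(y)|$,

$$\|Q_{e^{i\theta}}\|^2\le\int\frac{|J_{R_2}|^2}{|k|}\,dk\lesssim\|X\|^2\Big(1+\int_0^\infty\frac{b(k)}k\,dk\Big)\lesssim1/L .$$

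Take $u=u_2e^{i\theta}$. Then $j_R=0$ by (10), and

$$\|R\|=\|R_2-Q_{e^{i\theta}}\|\lesssim L^{-1/2}=\Lambda^{-1/4}.\qquad∎$$

# References

1. G. S. Krishnaswami, *Large-N Limit as a Classical Limit: Baryon in Two-Dimensional QCD and Multi-Matrix Models*, PhD thesis, Rochester (2004), hep-th/0409279.
2. G. 't Hooft, Nucl. Phys. B75 (1974) 461.
3. E. Witten, Nucl. Phys. B160 (1979) 57.
4. S. G. Rajeev, *Quantum hadrondynamics in two dimensions*, hep-th/9401115.
5. P. J. Steinhardt, Nucl. Phys. B176 (1980) 100.
6. L. L. Salcedo, S. Levit and J. W. Negele, Nucl. Phys. B361 (1991) 585.
7. V. Schön and M. Thies, hep-th/0003195.
8. B. Bringoltz, arXiv:0901.4035.
9. N. Anand, A. L. Fitzpatrick, E. Katz and Y. Xin, arXiv:2111.00021.
10. S. Grieninger, F. Hechenberger, T. Rainaldi, F. Ringer and I. Zahed, arXiv:2612.13334.
11. M. Thies and K. Urlichs, hep-th/0502210.
12. K. Harada, T. Heinzl and C. Stern, hep-th/9705159.
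13. A. Litvinov and P. Meshcheriakov, arXiv:2409.11324.
14. A. Artemev, A. Katsevich and P. Meshcheriakov, arXiv:2612.49196.
15. W. Brendel and M. Thies, arXiv:0910.5351.
16. D. Kutasov and A. Schwimmer, Nucl. Phys. B442 (1995) 447.
17. R. Narayanan and H. Neuberger, Phys. Lett. B616 (2005) 76; V. A. Fateev, S. L. Lukyanov and A. B. Zamolodchikov, J. Phys. A42 (2009) 304012.
18. E. B. Bogomol'nyi, Sov. J. Nucl. Phys. 24 (1976) 449.
19. H. Helson, *Lectures on Invariant Subspaces*, Academic Press (1964).
20. J. Avron, R. Seiler and B. Simon, J. Funct. Anal. 120 (1994) 220; C. Hainzl, M. Lewin and É. Séré, Commun. Math. Phys. 257 (2005) 515.
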